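# Strong Completeness of Connection Graph Resolution with Partial Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski's connection graph procedure deletes each link after resolving upon it. It is a long-standing open problem to find a condition on the choice of links under which every unsatisfiable first-order clause set is refuted. Such conditions were known for unit-refutable sets and for ground clauses. We give one for all first-order clause sets: select one literal in each clause, resolve only upon links between selected literals, and rotate the selection when a clause is derived again. The result allows eager deletion of pure clauses and, under a link condition, of tautologies. A finite version of the strategy can be interleaved with infinitely many unrestricted steps. This yields strongly complete strategies that eventually remove every link. The calculus adapts partial redundancy from superposition to connection graphs.

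## 1 Introduction

The *connection graph procedure* [8] stores the possible resolution steps as links between literals. A resolvent inherits the links of its parents, the link resolved upon is deleted, and a clause with an unlinked literal is deleted too. These deletions prune the search space, but make it depend on the order of the steps. The procedure is *strongly complete* under a condition on the choice of links if every derivation meeting the condition refutes every unsatisfiable input.

Finding such a condition is a well-known open problem [12]. The obvious candidate, that no link stays forever, fails even for propositional clauses [5]. Positive results cover unit-refutable sets [13] and ordered resolution on ground clauses [6]. We know of no solution for arbitrary first-order clause sets.

The obstacle is lifting. In $P(x)\lor P(y)\lor Q(x,y)$ the maximal literal can depend on the instance, so ordered resolution must use both $P$-literals. A link deleted at one of them is then missing from the resolvents obtained later from the other.

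We solve the problem for a calculus that includes *partial redundancy*, which Hajdu, Kovács and Voronkov [7] introduced for superposition. They attach to a clause a formula describing its redundant ground instances. Conclusions do not inherit this formula, and completeness is proved by following the instances that never become redundant. Our proof has two ingredients.

1. We treat factoring and deletion as redundancy of instances. Over a finite set of atoms, the remaining instances belong to finitely many clauses up to renaming. A derivation that keeps producing such instances must therefore repeat clauses.
2. We prevent link deletions from being inherited, by resolving upon only one literal of each clause. This restriction alone is incomplete. Our new observation is that the repetitions of item 1 repair it, because different copies can select different literals.

**Motivating example.** Consider this unsatisfiable set, with selected literals underlined:

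$$1.\ \underline{P}\lor Q\qquad 2.\ \underline{\lnot P}\lor\lnot Q\qquad 3.\ \lnot P\lor\underline{Q}\qquad 4.\ P\lor\underline{\lnot Q}$$

The two links between selected literals give $5.\ \underline Q\lor\lnot Q$ and $6.\ \lnot P\lor\underline P$. Clauses 5 and 4 give a copy of 4, and clauses 6 and 2 give a copy of 2. If every copy selects the same literal as its original, these six clauses recur forever.

Now let one copy of 4 select $P$. With clause 2 it gives $\lnot Q\lor\lnot Q$ and its factor $\lnot Q$. Clause 3 then gives $\lnot P$, clause 1 gives $Q$, and the empty clause follows. ❑

**Contributions.**

1. We formulate connection graph resolution on partial clauses, with the usual deletion rules as special cases (Section 3).
2. We prove strong completeness for first-order logic under a syntactic fairness condition, and under a second condition that allows infinitely many unrestricted steps (Sections 4–5).
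3. We derive explicit strategies that need no ordering, no look-ahead and no rule for copying clauses (Section 6).

## 2 Preliminaries

We work in first-order logic without equality, over a finite signature with at least one constant. A *clause* is a finite list of literals, and $\square$ is the empty clause. The *size* of a clause is its number of symbol occurrences, including variables. Two literals are *linkable* if they have complementary ground instances.

Take a clause $E$ and a partition of its positions such that some substitution makes the literals within each block equal. Let $\sigma$ be a most general such substitution. The *factor* of $E$ for this partition lists one literal $L\sigma$ per block, in the order of the blocks' first positions. In particular, $E$ is a factor of itself.

A ground clause is *simple* if its literals are pairwise distinct. Removing repetitions from a ground instance of $E$ gives a simple instance of a factor of $E$.

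As in [7], a *partial clause* $C\setminus R$ is a clause $C$ with a *redundancy formula* $R$. This is a first-order formula about ground terms whose free variables occur in $C$. We write $\mathrm{Dup}(C)$ for the formula saying that two literals of $C$ are equal.

## 3 The Connection Graph Calculus

**Definition 1 (Connection Graph).** A *graph* consists of finitely many *nodes*, each carrying a partial clause, and a set of links. Different nodes may carry the same clause. An *occurrence* is a node with a position in its clause. A *link* is an unordered pair of occurrences with linkable literals, possibly in the same node.

The *initial graph* of a finite clause set $S$ has a node $E\setminus\mathrm{Dup}(E)$ for each factor $E$ of each clause of $S$, and all possible links. ❑

**Definition 2 (Instance).** An *instance* of a node $C\setminus R$ is this node with a ground instance $C\theta$. It is *redundant* if $\theta$ satisfies $R$, and *live* otherwise. A *ground occurrence* is an instance, live or not, with a position. Two ground occurrences are *connected* if their literals are complementary and the underlying occurrences are linked. ❑

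The calculus has one inference rule.

**(Res)** Choose a link $\{p,q\}$, with $p$ positive in $C$ and $q$ negative in $D$. Rename the clauses apart, using two variants if the nodes coincide, and let $\sigma$ be a most general unifier of the two atoms. Let $E$ be $(C-p)\sigma$ followed by $(D-q)\sigma$.

1. Add a node $E'\setminus\mathrm{Dup}(E')$ for each factor $E'$ of $E$. The *parents* of a new occurrence are the occurrences of $C$ and $D$ from which the literals of its block come. In this step, an old occurrence counts as its own only parent.
2. Link two occurrences, at least one of them new, if their literals are linkable and a parent of one is linked to a parent of the other.
3. Delete $\{p,q\}$.

A *redundancy step* changes one node $C\setminus R$ to $C\setminus(R\lor R')$. If no live instance remains, it may also delete the node and its links. Let $X$ be the set of live instances that become redundant. A *partner* of a ground occurrence is a ground occurrence that is connected to it before the step and whose node survives the step. One of three conditions must hold.

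**(Pure)** There is a position $p$ such that, in every instance in $X$, the ground occurrence at $p$ has no partner.

**(Taut)** There are positions $p,q$ such that, in every instance in $X$, the literals at $p$ and $q$ are complementary, and every partner at $p$ is connected to every partner at $q$.

**(Subs)** For every $c\in X$ there is a live instance $d$ of another node with the following property. Each ground occurrence $b$ of $d$ has the same literal as some ground occurrence $a$ of $c$, and everything connected to $a$ is connected to $b$.

With $R'=\top$, these steps delete pure, tautological and subsumed clauses, the last two under link conditions of the customary kind [2,5]. A prover that uses only $R'=\top$ runs the ordinary connection graph procedure and need not store any formulas. Note that live instances are always simple.

## 4 Saturation with Connection Graphs

**Definition 3 (Derivation).** A *derivation from $S$* is a sequence $G_0,G_1,\ldots$ that starts with the initial graph of $S$ and proceeds by (Res) and redundancy steps. We regard a finite derivation as repeating its last graph. It is a *refutation* if some node carries $\square$. An instance is *persistent* if it is live in all graphs from some point on. ❑

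**Definition 4 (Selective Phase).** A *selective phase* is a finite or infinite segment $G_s,G_{s+1},\ldots$ in which every node has at most one *selected* occurrence, fixed in $G_s$ or when the node is created, and:

1. (Res) is applied only to links between two selected occurrences;
2. (Subs) is not applied, and (Taut) is applied only if neither of its two occurrences has been resolved upon in the phase.

The *origin set* of an occurrence $p$ of $G_s$ is $\{p\}$. The origin set of a later occurrence is the union of those of its parents. Two nodes created in the phase belong to the same *class* if their clauses are variants and corresponding occurrences have equal origin sets. ❑

**Definition 5 (Fair Derivation).** A derivation is *fair* if it ends with an infinite selective phase in which every nonempty node has a selected occurrence, and:

- **(F1)** if the selected occurrences of two persistent instances are connected at some point of the phase, their link is later resolved upon;
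- **(F2)** in every infinite class, each position is selected in infinitely many nodes. ❑

The steps before the final phase are unrestricted. The selection is arbitrary apart from (F2).

**Theorem 1 (Strong Completeness).** *A fair derivation from $S$ is a refutation if and only if $S$ is unsatisfiable.*

To allow infinitely many unrestricted steps, we use finite phases.

**Definition 6 (Round).** Let $k\ge2$, and let $n$ be the number of possible classes with clauses of size at most $k$, for a phase starting in $G_s$. A *round of order $k$* is a finite selective phase without redundancy steps such that:

1. every nonempty node of $G_s$ has a selected occurrence;
2. in each class of nonempty clauses of size at most $k$, the first $k^{n+1}$ nodes select the positions in cyclic order;
3. no other node has a selected occurrence;
4. in the last graph, no link joins two selected occurrences. ❑

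A round can be started in any graph. It always ends, since finitely many nodes have a selection and each pair of them is resolved at most once.

**Theorem 2 (Strong Completeness with Rounds).** *A derivation from $S$ that contains rounds of arbitrarily large order is a refutation if and only if $S$ is unsatisfiable.*

## 5 Path Construction

**Lemma 1 (Soundness).** Every clause in a derivation from $S$ follows from $S$.

*Proof.* Every added clause is a factor of a resolvent of earlier clauses. ❑

For completeness, we state Bibel's spanning property [2] for live instances.

**Definition 7 (Path).** Let $\mathcal A$ be a finite set of ground atoms. An *$\mathcal A$-instance* is an instance with all its atoms in $\mathcal A$. An *$\mathcal A$-path* chooses one ground occurrence in each live $\mathcal A$-instance. It is *open* if no two chosen ground occurrences are connected. ❑

**Lemma 2.** If $S$ is unsatisfiable, there is a finite $\mathcal A$ such that no graph in a derivation from $S$ has an open $\mathcal A$-path.

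*Proof.* By Herbrand's theorem, some finite set of ground instances of $S$ is unsatisfiable. Let $\mathcal A$ be its set of atoms. Without repetitions, these clauses are live instances in $G_0$. So every $\mathcal A$-path chooses two complementary literals, and these are connected in $G_0$.

Now let a step lead from $G$ to $G'$, and let $\pi$ be an open $\mathcal A$-path of $G'$. We construct one for $G$.

***Case 1.*** *The step is (Res) on $\{p,q\}$.*

Call a ground occurrence $a$ of $G$ *backed* if $\pi$ chooses, in a new node, a ground occurrence with the same literal that has the occurrence of $a$ among its parents.

For $A\in\mathcal A$, let $P_A$ be the set of instances in which $\pi$ chooses $p$ with literal $A$. Let $Q_A$ be the set of those in which it chooses $q$ with literal $\lnot A$. For $c\in P_A$ and $d\in Q_A$, their ground resolvent without repetitions is a live $\mathcal A$-instance of a new node. The choice of $\pi$ there backs a ground occurrence of $c$ or of $d$.

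Hence either every member of $P_A$, or every member of $Q_A$, has a backed ground occurrence. For each $A$, switch the choices in one such set to backed ground occurrences. Then drop the new nodes.

Suppose that two choices are now connected in $G$. If at least one was switched, replace each switched choice by the choice backing it. By inheritance, we obtain two choices of $\pi$ connected in $G'$, a contradiction. If neither was switched, their link must be $\{p,q\}$. Then they lie in $P_A$ and $Q_A$ for some $A$, although one of these sets was switched entirely.

***Case 2.*** *The step is a redundancy step.*

We extend $\pi$ to the $\mathcal A$-instances in $X$.

For (Pure), choose $p$. These choices have no partners, and they all have the same sign.

For (Taut), choose $p$ unless it is connected to a choice of $\pi$, and otherwise choose $q$. They cannot both be connected to choices of $\pi$, since those choices would be connected to each other. The decision depends only on the atom at $p$, so no two added choices are complementary.

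For (Subs), let $b$ be the choice of $\pi$ in $d$, and choose the corresponding $a$ in $c$. A connection involving added choices becomes a connection within $\pi$ when we replace each such $a$ by its $b$. ❑

From now on, fix a selective phase starting in $G_s$. Within it, link deletions are not inherited.

**Lemma 3.** At any point of the phase, two occurrences with linkable literals are linked if and only if their origin sets contain a pair linked in $G_s$ and the two occurrences have not been resolved with each other in the phase.

*Proof.* We use induction on the steps. Redundancy steps do not change links between surviving nodes.

In (Res), the premises are different nodes, since a node has at most one selected occurrence. So all parents of new occurrences are unselected. Consider two linkable occurrences, at least one of them new. A parent of the first and a parent of the second are linkable, and they have not been resolved with each other. By induction, they are linked exactly when their origin sets contain a linked pair. Taking unions over the parents gives the claim. ❑

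Fix also a finite set $\mathcal A$ of ground atoms.

**Definition 8 (Tag and Type).** A *tag* is a literal over $\mathcal A$ with a nonempty set of occurrences of $G_s$, its *origins*. Two tags are *adjacent* if their literals are complementary and an origin of one is linked in $G_s$ to an origin of the other. The tag of a ground occurrence consists of its literal and its origin set. The *type* of a simple $\mathcal A$-instance is the set of its tags.

For types $c,d$ and adjacent $x\in c$, $y\in d$, the type $\mathrm{res}(c,x,d,y)$ is obtained from $(c-\{x\})\cup(d-\{y\})$ by merging tags with the same literal, that is, by uniting their origins. ❑

There are finitely many types. Suppose that instances of types $c,d$ have adjacent selected tags $x,y$, and that their link is resolved upon. Then one of the new nodes has a live instance of type $\mathrm{res}(c,x,d,y)$.

We will split the instances into frequent ones, whose literals can all be resolved upon, and a finite remainder.

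**Definition 9 (Closed Pair).** Let $I$ be a set of types. Let $F$ be a finite set of simple $\mathcal A$-instances, each with a selected occurrence. We define an undirected graph $\Gamma$.

Its vertices are the tags occurring in $I$ or $F$ and, for each $f\in F$, a *head* $h_f$, which is a separate copy of the selected tag of $f$. Two vertices are *neighbours* if they are adjacent as tags and are not both heads. Let $\hat f$ be the type of $f$ with $h_f$ in place of its selected tag.

A *valuation* is a maximal independent set of $\Gamma$. A type in $I$ is *trivial* if it meets every valuation. The pair $(I,F)$ is *closed* if $\mathrm{res}(c,x,d,y)\in I$ whenever $c\in I$ is nontrivial, $x\in c$, $y$ is a neighbour of $x$, and either

1. $d\in I$ is nontrivial and $y\in d$, or
2. $d=\hat f$ and $y=h_f$ for some $f\in F$. ❑

**Lemma 4.** Let $(I,F)$ be closed with $\emptyset\notin I$. Let $G$ be a graph of the phase in which every live $\mathcal A$-instance belongs to $F$ or has its type in $I$. If no two selected occurrences of instances in $F$ are connected in $G$, then $G$ has an open $\mathcal A$-path.

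*Proof.* Neighbours have the same atom and opposite signs, so a valuation can be chosen separately for each atom. A vertex outside a valuation $W$ has a neighbour in $W$. So does every tag obtained from it by adding origins. Therefore:

(†) If $W$ misses two tags, it misses their merge.

*Step 1: some valuation meets every type in $I$.*

We process the atoms in any order. We maintain that every type in $I$ over the processed atoms is met. This holds initially because $\emptyset\notin I$.

Let $A$ be the next atom. Let $J$ consist of the types in $I$ that use only $A$ and earlier atoms and are not yet met. Each has a tag on $A$. Let $N$ be the set of negative tags that are the only tag on $A$ of some type in $J$. On $A$, choose a maximal independent set containing $N$ and all positive vertices without a neighbour in $N$.

Suppose that $c\in J$ is still missed. By the definition of $N$, it has a positive tag $x$ on $A$. This tag has a neighbour $y\in N$, which is the only tag on $A$ of some $d\in J$.

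The type $c$ is nontrivial, since any completion of our choices misses it. The type $d$ is nontrivial too: keep the earlier choices, and on $A$ choose a maximal independent set containing $x$. Hence $r=\mathrm{res}(c,x,d,y)\in I$, and $r\in J$ by (†).

So $r$ has a tag on $A$. It can only be a negative tag of $c$, and it is the only tag of $r$ on $A$. It therefore belongs to $N$, so $c$ is met, a contradiction.

*Step 2: some valuation also meets every $\hat f$.*

Among the valuations meeting all types in $I$, take $W$ with the largest number of heads. Suppose that it misses $\hat f$. Remove the neighbours of $h_f$ from $W$, add $h_f$, and extend to a valuation $W'$.

Heads are not neighbours of each other, so $W'$ has more heads than $W$. Thus $W'$ misses some $c\in I$, which is nontrivial. All tags in $c\cap W$ are neighbours of $h_f$ and so have the same literal. Hence $c\cap W=\{x\}$ for a single $x$. Then $\mathrm{res}(c,x,\hat f,h_f)$ is in $I$, and $W$ misses it by (†). This is a contradiction.

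*Step 3: the path.*

In each live $\mathcal A$-instance, choose a ground occurrence whose vertex is in $W$, using $\hat f$ for $f\in F$. By Lemma 3, two connected choices have adjacent tags. By assumption they are not both heads. So they are neighbours, contradicting the independence of $W$. ❑

We can now prove the theorems. In both, one direction is Lemma 1. For the other, suppose that $S$ is unsatisfiable and $\square$ is never derived, and take $\mathcal A$ from Lemma 2. It suffices to satisfy the hypotheses of Lemma 4.

***Proof of Theorem 1.*** Call an $\mathcal A$-instance *relevant* if it is live at some point of the final phase. Let $I$ be the set of types that belong to relevant instances of infinitely many nodes. Then $\emptyset\notin I$. Let $F$ be the set of persistent $\mathcal A$-instances whose type is not in $I$.

Only finitely many relevant instances have a type outside $I$. So $F$ is finite, and by (F1) there is a $T\ge s$ such that for all $t\ge T$:

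(∗) $G_t$ contains all of $F$, every other live $\mathcal A$-instance of $G_t$ has its type in $I$, and no two selected occurrences of instances in $F$ are connected.

It remains to show that $(I,F)$ is closed. We need three observations.

**(a)** *If $c\in I$ and $x\in c$, then infinitely many nodes have a relevant instance of type $c$ with selected tag $x$.*

A ground clause is an instance of finitely many clauses up to renaming. So some infinite class has an instance of type $c$. This instance is live in each node of the class when the node is created. Now apply (F2).

**(b)** *Let $t\ge T$, and let $v$ be a neighbour of a tag $z$. Then $G_{t+1}$ has a ground occurrence with the literal of $v$, whose origins are among those of $v$, and whose tag is adjacent to $z$. If $v$ occurs in a type in $I$, this ground occurrence can be taken unselected.*

If $v$ occurs in a type in $I$, it is a tag in a node created after $G_{t+1}$. One of its origins is linked to an origin of $z$. Follow parents carrying this origin back to $G_{t+1}$. We reach an unselected occurrence that has the literal of $v$ as an instance. Otherwise $v$ is a head or a tag of an instance in $F$, and we take the corresponding ground occurrence of that instance.

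**(c)** *Suppose that a relevant instance of nontrivial type $c\in I$, in a node created after $G_T$, becomes redundant. Let $x$ be its selected tag. Then $x$ is adjacent to no tag of a type in $I$. Moreover, its node has been resolved with the node of every $f\in F$ whose head is a neighbour of $x$.*

Let the step lead from $G_t$ to $G_{t+1}$.

***Case 1.*** *The step is (Pure) at an unselected occurrence, with tag $z$.*

By (b) and Lemma 3, a neighbour of $z$ would give a partner. So $z$ has no neighbours and lies in every valuation. Then $c$ is trivial, a contradiction.

***Case 2.*** *The step is (Taut), with tags $z_1,z_2$.*

Some valuation misses $c$, so it contains neighbours $v_1$ of $z_1$ and $v_2$ of $z_2$. Take ground occurrences $b_1,b_2$ for them from (b). Neither of the two tautological occurrences has been resolved upon, so $b_1$ and $b_2$ are their partners by Lemma 3.

By (Taut), $b_1$ and $b_2$ are connected. Hence $v_1,v_2$ are adjacent by Lemma 3, and they are not both heads by (∗). This contradicts the independence of the valuation.

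***Case 3.*** *The step is (Pure) at the selected occurrence.*

A tag of a type in $I$ adjacent to $x$ would give an unselected partner, by (b) and Lemma 3. If $h_f$ is a neighbour of $x$, the selected occurrence of $f$ is a partner unless the two have already been resolved. This proves (c).

Now let $c,x,d,y$ be as in Definition 9. By (a), infinitely many nodes created after $G_T$ have a relevant instance $e$ of type $c$ with selected tag $x$. We show that all these nodes are resolved with one fixed node.

If $d\in I$, use (a) to fix an instance $e'$ of type $d$ with selected tag $y$, also created after $G_T$. By (c), both $e$ and $e'$ are persistent. By Lemma 3 and (F1), their nodes are resolved.

If $d=\hat f$, then either $e$ is persistent and the same argument applies, or $e$ becomes redundant and (c) applies.

Each of these infinitely many steps creates a node with a live instance of type $\mathrm{res}(c,x,d,y)$. So this type is in $I$. Lemma 4 now gives an open $\mathcal A$-path in $G_T$, contradicting Lemma 2. ❑

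***Proof of Theorem 2.*** Take a round whose order $k$ is at least the size of every simple ground clause over $\mathcal A$. Every node with a live $\mathcal A$-instance then has size at most $k$.

For each of the $n$ possible classes of size at most $k$, count the nodes created in it during the round. One of the $n+1$ intervals $[k^j,k^{j+1})$, $0\le j\le n$, contains none of these counts. Fix such a $j$, and call a class *frequent* if its count is at least $k^{j+1}$. Then:

1. in a frequent class, each position is selected in at least $k^j$ nodes;
2. any other class has fewer than $k^j$ nodes, and all of them have a selection.

Let $I$ be the set of types of live $\mathcal A$-instances in frequent classes. Let $F$ contain the other live $\mathcal A$-instances of the last graph. All instances in $F$ have a selected occurrence, and no two of these are connected.

Let $c,x,d,y$ be as in Definition 9. Fix a node with the corresponding instance in which $y$ is selected. By item 1, at least $k^j$ nodes of a single class have the same ground clause of type $c$ as an instance, with $x$ selected. By Lemma 3, each is resolved with the fixed node before the round ends.

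These steps create at least $k^j$ nodes of a single class with a live instance of type $\mathrm{res}(c,x,d,y)$. That class has size at most $k$, so it is frequent by item 2. Thus $(I,F)$ is closed, and Lemma 4 contradicts Lemma 2. ❑

## 6 Strategies and Examples

Both conditions can be enforced without inspecting ground instances.

**Corollary 1.** After any finite derivation, select one occurrence in every nonempty node. From then on, resolve upon links between selected occurrences, oldest first. Between these steps, apply finitely many redundancy steps allowed by Definition 4.

1. If the nodes of each class select their positions in cyclic order, every unsatisfiable set is refuted.
2. If each new node selects a position uniformly and independently at random, every unsatisfiable set is refuted with probability 1.

*Proof.* Taking the oldest link ensures (F1). Cyclic selection ensures (F2). Under random selection, (F2) fails with probability 0 for each of the countably many possible classes. Apply Theorem 1. ❑

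The random strategy needs neither origin sets nor a test for variants. If either strategy runs out of selected links without deriving $\square$, the input is satisfiable.

**Corollary 2.** Any computable strategy can be interleaved with further steps so that every unsatisfiable set is refuted, and so that every link is eventually removed if the derivation does not stop with $\square$.

*Proof.* For $k=2,3,\ldots$, let the given strategy make any finite number of steps on the current graph, including subsumption. Then perform a round of order $k$, and resolve upon the oldest remaining link, if there is one. Theorem 2 applies. Only finitely many links are older than a given link, so each link is eventually removed. ❑

*Example 1.* Return to the motivating example. Let every copy keep the selection of its original, and resolve upon the oldest selected link at each step. The derivation satisfies (F1) and is not a refutation. So (F2) cannot be dropped from Theorem 1. ❑

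*Example 2.* Suppose that an initial graph contains $\lnot P(x)\lor P(y)\lor\underline{Q(x,y)}$ and $\underline{\lnot Q(z,z)}$. The first clause is not a tautology, so it cannot be deleted as one. Since all links are present, (Taut) allows us to add the redundancy formula $x=y$. The link between the selected literals then connects no two live instances, so (F1) does not require resolving upon it. ❑

## 7 Related work

Kowalski [8] introduced the procedure. The spanning property and the use of link conditions go back to Bibel [2], and Lemma 2 adapts his invariant to live instances. Smolka [13] proved strong completeness for unit-refutable sets.

Eisinger [5] proved refutation completeness and confluence for his version of the calculus. These properties assert that a refutation remains reachable, without giving a strategy that finds it. He also gave the counterexample to plain fairness. A strong completeness result of Bibel and Eder [3] was refuted by Siekmann and Wrightson [11], whose survey [12] presents the problem as open.

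The closest work is that of Hähnle, Murray and Rosenthal [6]. They observed that ordered resolution is a special case of connection graph resolution, obtained strong completeness for ground clauses, and explained why this does not lift. Lemma 3 is a form of their observation. We replace the ordering by rotation among copies, which does not depend on the ground instance.

Other complete ways of restricting the literals resolved upon rely on indices [4], orderings [1,10], negative selection [1], or Horn clauses [9]. Step 1 of Lemma 4 is a variant of the usual atom-by-atom model construction. To our knowledge, the completeness of rotating selection is new.

Partial clauses, redundancy steps and fairness based on persistent ground instances come from [7]. That paper does not consider connection graphs, and its notion of redundancy uses a simplification order, which ours does not.

## 8 Conclusion

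Connection graph resolution is strongly complete for first-order logic under an effective fairness condition on literal selection. Finite rounds of the same strategy restore completeness to any heuristic.

Our conditions are sufficient, and we do not characterize all successful derivations. Subsumption is allowed only outside selective phases, rounds exclude deletion steps, and their worst-case length is very large. We have not implemented the strategies. Shorter rounds, subsumption within a phase and built-in equality remain open.
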